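# A one-step proof of sharp Hölder and Lipschitz estimates for the fractional $(p,q)$-Poisson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the regularity theorem of Biswas and Sen for nonlocal double phase equations with Hölder data. One doubling-of-variables argument covers all $1<p\le q$, the endpoint Hölder estimate and the Lipschitz estimate. It uses no cone, no iteration and no earlier regularity result. It also strengthens the theorem: the threshold $sp/(p-2)$ disappears, and the remaining Hölder exponent is optimal.

## 1. Introduction

### 1.1 Setting

Let $s,t\in(0,1)$, $1<p\le q$ and $tq\le sp$. Let $\xi:\bar B_2\times\mathbb R^n\to[0,M]$ satisfy $\xi(x,z)=\xi(x,-z)$. Put $J_\ell(a)=|a|^{\ell-2}a$ and

$$
\mathcal Lu(x)=\mathrm{PV}\!\int_{\mathbb R^n}\frac{J_p(u(x)-u(x+z))}{|z|^{n+sp}}\,dz+\mathrm{PV}\!\int_{\mathbb R^n}\frac{J_q(u(x)-u(x+z))}{|z|^{n+tq}}\,\xi(x,z)\,dz .
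$$

Throughout, $u$ is a viscosity solution of $\mathcal Lu=f$ in $B_2$ in the sense of [BS]. In particular, $u\in C(B_2)$ and

$$
A=\sup_{B_2}|u|+\Big(2^{sp}\!\int_{|w|\ge2}\frac{|u(w)|^{p-1}}{|w|^{n+sp}}dw\Big)^{\frac1{p-1}}+\Big(2^{tq}\!\int_{|w|\ge2}\frac{|u(w)|^{q-1}}{|w|^{n+tq}}dw\Big)^{\frac1{q-1}}<\infty .
$$

The only other part of the definition that we use is the following.

**(V)** Let $B_\delta(x)\subset B_2$ and $\phi\in C^2(B_\delta(x))$, with $\phi(x)=u(x)$ and $\nabla\phi(x)\neq0$. Let $\phi_\delta$ equal $\phi$ in $B_\delta(x)$ and $u$ elsewhere. If $\phi\ge u$ in $B_\delta(x)$, then $\mathcal L\phi_\delta(x)\le f(x)$. If $\phi\le u$ there, then $\mathcal L\phi_\delta(x)\ge f(x)$.

Hölder continuity of $\xi$ always refers to both variables, uniformly on $\bar B_2\times\mathbb R^n$. The *data* are $n,s,t,p,q$, the Hölder exponents involved, and upper bounds for $A$, $M$ and the Hölder norms of $\xi$ and $f$.

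### 1.2 Known results

De Filippis and Palatucci [DP] proved Hölder continuity with a small exponent for equations of this type. For $\xi=0$ and bounded $f$, every exponent below $\min\{1,\frac{sp}{p-1}\}$ was obtained in [BLS, GL]. Biswas and Topp [BT] reached the endpoint when $sp\ne p-1$. For $\xi=0$, $f=0$ and $p>2$, every exponent below $\min\{1,\frac{sp}{p-2}\}$ was obtained in [BDLMS, DKLN]. For $\xi=0$, $p\ge2$, $f\in C^{0,\beta}$ and $sp+\beta>p-1$, the gradient is now known to be Hölder continuous [GJS, GJ].

For the full equation, the best result I know is the following.

**Theorem A** (Biswas–Sen [BS, Theorem 1.1]). *Let $\xi\in C^{0,\alpha}$ and $f\in C^{0,\beta}(\bar B_2)$, with $\alpha,\beta\in(0,1]$. Put*

$$
\gamma_*=\frac{sp+\alpha\wedge\beta}{p-1},\qquad \gamma_\dagger=\begin{cases}\frac{sp}{p-2},&p>2,\\ \infty,&p\le2.\end{cases}
$$

*Then $\|u\|_{C^{0,\gamma}(\bar B_1)}$ is bounded in terms of the data in each of these cases:*

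1. $0<\gamma<\min\{1,\gamma_*,\gamma_\dagger\}$;
2. $\gamma=\gamma_*<\min\{1,\gamma_\dagger\}$;
3. $\gamma=1<\min\{\gamma_*,\gamma_\dagger\}$.

The proof in [BS] splits the operator into eight terms and imports the cone estimates of [BT]. It treats $p>2$ and $p\le2$ separately. Each case takes four steps, two of which are iterations on the Hölder exponent. The same method is applied to related equations in [BST, FZ].

The closest simplification is due to Xiao [X], for a single phase at the critical order $sp=p-1$. There, reflection on a cone of fixed aperture replaces the narrowing cone of [BT]. That proof takes the Hölder estimate of [BT] as an input.

### 1.3 What is new

**Theorem 1.** *Let $0<\mu<1$, $\xi\in C^{0,\mu}$ and $f\in C^{0,\mu}(\bar B_2)$. Suppose that either*

$$
0<\gamma<1\ \text{ and }\ \gamma(p-1)\le sp+\mu,\qquad\text{or}\qquad \gamma=1\ \text{ and }\ p-1<sp+\mu .
$$

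*Then $\|u\|_{C^{0,\gamma}(\bar B_1)}$ is bounded in terms of the data.*

**Theorem 1 implies Theorem A.** Being bounded, $\xi$ and $f$ are $\mu$-Hölder for every $0<\mu\le\alpha\wedge\beta$. If $\gamma\le1$ and $\gamma<\gamma_*$, apply Theorem 1 with $\mu$ slightly below $\alpha\wedge\beta$. This gives cases 1 and 3, with no condition involving $\gamma_\dagger$.

If $\alpha\wedge\beta<1$, the choice $\mu=\alpha\wedge\beta$ gives case 2, again without $\gamma_\dagger$. If $\alpha\wedge\beta=1$, case 2 is empty: $\gamma_*<1$ then means $sp<p-2$, which forces $\gamma_*>\gamma_\dagger$. ∎

Theorem 1 is strictly stronger. For example, when $sp<p-2$, solutions of $(-\Delta_p)^su=0$ are $\gamma$-Hölder for all $\gamma<\frac{sp+1}{p-1}$. For $p=4$ and $s=\frac14$, this raises the threshold from $\frac12$ to $\frac23$. To my knowledge, the improvement is new even in this case.

Three observations shorten the proof. Let $(x,y)$ be the maximum point in the doubling argument for a modulus $\omega$, and put $h=x-y$, $r=|h|$.

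- **No cone.** The increments of $u$ over two consecutive steps $h$ add up to an increment over $2h$. Since $\omega(2r)<2\omega(r)$, they cannot both be maximal. This supplies all the ellipticity we need.
- **No iteration.** We measure errors against the actual increment $u(x)-u(y)$. In this unit, maximality already bounds the growth of $u$ at scales above $r$.
- **Long jumps have a sign.** For jumps much longer than $r$, we compare jumps from $x$ and $y$ that land at the same point. Since $u(x)>u(y)$, the resulting difference of nonlinearities can be discarded. In [BS], such a term is bounded in absolute value, which leads to the threshold $\gamma_\dagger$.

**Credit.** The doubling method is due to Ishii and Lions [IL]. It was adapted to nonlocal equations in [BCI] and to the fractional $p$-Laplacian in [BT]. Bounding the gradient of the localizing function by a power of its value follows [BT, BS]. Step 4 is the standard principal value computation of [KKL]. Adding the maximality inequalities for two paired jumps appears in [X], with reflection in place of our shift by $h$. For linear operators, the quantity $2\omega(r)-\omega(2r)$ underlies the refined basic coupling of [LuW, LiW], and matching landing points is the classical basic coupling. No result from these papers is used below.

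## 2. Proof of Theorem 1

Constants $c,C>0$ depend only on the data. We may replace $A$ by an upper bound $A\ge1$.

We need two elementary facts. First, for $\ell>1$, $a\in\mathbb R$ and $b\ne0$,

$$
c\,(|a|+|b|)^{\ell-2}\le\frac{J_\ell(a+b)-J_\ell(a)}{b}\le C\,(|a|+|b|)^{\ell-2}. \tag{1}
$$

Indeed, the quotient is homogeneous of degree $\ell-2$ and extends to a positive continuous function on $\{|a|+|b|=1\}$. Second, since $p\le q$ and $tq\le sp$,

$$
a^{q-1}\rho^{-tq}\le C\,a^{p-1}\rho^{-sp}\qquad(0\le a\le2A,\ 0<\rho\le1). \tag{2}
$$

### Step 0. The modulus

If $\gamma<1$, let $\nu=\mu$. If $\gamma=1$, fix $\nu\in(0,\mu)$ with $\nu\ge p-1-sp$. In both cases,

$$
\gamma(p-1)-sp\le\nu,\qquad 0<\nu\le\mu<1 .
$$

Define the small exponents

$$
\vartheta=\min\Big\{\frac14,\frac{p-1}4,\mu\Big\},\quad \tau=\frac{\vartheta}{2q},\quad \kappa=\tau\min\{p-sp,1-\nu\},\quad \sigma=\frac{\min\{\kappa,\mu-\nu\}}{2p}.
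$$

Thus $\tau<\frac18$. Also, $\sigma=0$ if $\gamma<1$, and $0<\sigma<\frac12$ if $\gamma=1$. Set

$$
\omega(\rho)=\frac{\rho^\gamma}{1+\rho^\sigma},\qquad\omega(0)=0 .
$$

For $0<\rho\le3$, direct computation gives

$$
\tfrac13\rho^\gamma\le\omega(\rho)\le\rho^\gamma,\qquad c\rho^{\gamma-1}\le\omega'(\rho)\le\rho^{\gamma-1},\qquad|\omega''(\rho)|\le C\rho^{\gamma-2}. \tag{3}
$$

The quantity $2-\omega(2\rho)/\omega(\rho)$ equals $2-2^\gamma$ if $\gamma<1$, and $\frac{2(2^\sigma-1)\rho^\sigma}{1+(2\rho)^\sigma}$ if $\gamma=1$. So there is $c_0\in(0,1)$ with

$$
\omega(2\rho)\le(2-c_0\rho^\sigma)\,\omega(\rho)\qquad(0<\rho\le1). \tag{4}
$$

### Step 1. The maximum point

Fix $x_0\in\bar B_1$ and put $\psi(w)=128A|w-x_0|^2$. We claim that, for some $L$ depending only on the data,

$$
\Phi(x',y'):=u(x')-u(y')-L\omega(|x'-y'|)-\psi(x')\le0\quad\text{on }\bar B_{3/2}\times\bar B_{3/2}.
$$

Taking $x'=x_0$ gives $u(x_0)-u(y')\le L|x_0-y'|^\gamma$. Since $x_0$ is arbitrary, the claim proves the theorem.

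Let $\eta\in(0,\frac14]$. At the end we will fix first $\eta$ and then $L$. The constants $c,C$ do not depend on $\eta$, $L$ or $x_0$, while $C_\eta$ may depend on $\eta$.

Suppose that $\Phi$ attains a maximum $K>0$ at $(x,y)$. Then $x\ne y$. Put

$$
h=x-y,\qquad r=|h|,\qquad m=u(x)-u(y)=K+L\omega(r)+\psi(x).
$$

Each of the last three terms is nonnegative, so

$$
K\le m,\qquad\psi(x)\le m,\qquad \tfrac13Lr^\gamma\le L\omega(r)\le m\le2A. \tag{5}
$$

Hence $|x-x_0|\le\frac18$ and $r\le(6A/L)^{1/\gamma}$. In particular, $r\to0$ as $L\to\infty$. Define

$$
\Lambda=r^{-\tau},\qquad\delta=r/\Lambda,\qquad R=\Lambda r,\qquad E=m^{p-1}r^{-sp}.
$$

Here $E$ is the natural size of the operator at scale $r$. We take $L\ge3$ so large that $r\le\frac18$, $\Lambda\ge3$ and $R+r<\eta$. Then $x+z$ and $y+z$ lie in $\bar B_{3/2}$ for $|z|\le\frac14$. By (5),

$$
m\ge r,\qquad E\ge cL^{p-1}r^{\nu}. \tag{6}
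$$

### Step 2. Consequences of maximality

Let $U(z)=u(x)-u(x+z)$ and $V(z)=u(y)-u(y+z)$. Since $y+h=x$,

$$
U(z)-V(z+h)=m\qquad(z\in\mathbb R^n). \tag{7}
$$

*Growth.* We have

$$
|U(z)|+|V(z)|\le Cm\,(1+|z|/r)^\gamma\qquad(|z|\le\tfrac14). \tag{8}
$$

To see this, put $\rho=r+|z|<1$. The points $x$, $y$, $x+z$, $y+z$ lie within distance $\rho$ of $x$, so $\psi\le2\psi(x)+C\rho^2$ at each of them. Apply $\Phi\le K$ to the pairs $(x,x+z)$ and $(y,y+z)$, in both orders. By (5), both $|U(z)|$ and $|V(z)|$ are at most

$$
3m+L\rho^\gamma+C\rho^2\le 3m+CL\rho^\gamma\le Cm(\rho/r)^\gamma .
$$

*Two consecutive steps.* For $z\in B_R$, use $|\nabla\psi(x)|\le C\sqrt{\psi(x)}\le C\sqrt m$, together with $m\ge r$ and $R\le r^{7/8}$. For large $L$, this gives

$$
\psi(x+z)-\psi(x)\le C(\sqrt m\,R+R^2)\le Cr^{3/8}m\le r^{1/4}m .
$$

Therefore $\Phi(x+z,y+z')\le\Phi(x,y)$ implies

$$
U(z)+r^{1/4}m-V(z')\ge L\omega(r)-L\omega(|h+z-z'|)\qquad(z,z'\in B_R). \tag{9}
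$$

Put $D=U+r^{1/4}m-V$. The key estimates are

$$
\boxed{\,D\ge0\ \text{ in }B_R,\qquad D(z)+D(z+h)\ge c_0r^\sigma m\ \text{ if }z,\,z+h\in B_R.\,} \tag{10}
$$

The first is (9) with $z'=z$. For the second, apply (9) to the pair $(z+h,z)$, add (7), and use (4) and (5):

$$
D(z)+D(z+h)\ge m+L\omega(r)-L\omega(2r)\ge m-(1-c_0r^\sigma)L\omega(r)\ge c_0r^\sigma m .
$$

### Step 3. The equation

The functions

$$
\phi^+(w)=u(y)+K+L\omega(|w-y|)+\psi(w),\qquad \phi^-(w)=u(x)-K-L\omega(|x-w|)-\psi(x)
$$

touch $u$ from above at $x$ and from below at $y$, respectively. Put $g=Lr^{\gamma-1}$, so that $g\ge L$ and $gr\le3m$. The derivatives of $\psi$ are bounded by $C$ in $B_2$. Hence (3) gives, for large $L$,

$$
cg\le|\nabla\phi^+(x)|\le Cg,\qquad|\nabla^2\phi^+|\le Cg/r\ \text{ in }B_{r/2}(x). \tag{11}
$$

The same bounds hold for $\phi^-$ at $y$.

Apply (V) in $B_\delta(x)$ and in $B_\delta(y)$, and subtract. We obtain

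$$
\sum_{i=1}^3(P_i+Q_i)\le f(x)-f(y)\le Cr^\mu, \tag{12}
$$

where, with $k(w,z)=\xi(w,z)|z|^{-n-tq}$,

$$
\begin{aligned}
Q_1&=\mathrm{PV}\!\int_{|z|<\delta}\Big[J_q\big(\phi^+(x)-\phi^+(x+z)\big)k(x,z)-J_q\big(\phi^-(y)-\phi^-(y+z)\big)k(y,z)\Big]dz,\\
Q_2&=\int_{\delta\le|z|<R}\big[J_q(U(z))k(x,z)-J_q(V(z))k(y,z)\big]dz,\\
Q_3&=\int_{|z|\ge R}\big[J_q(U(z))k(x,z)-J_q(V(z))k(y,z)\big]dz .
\end{aligned}
$$

The $P_i$ are the same integrals with $(q,t,\xi)$ replaced by $(p,s,1)$. This triple satisfies all our hypotheses on $(q,t,\xi)$, so the computations for $Q_i$ below also apply to $P_i$.

### Step 4. Short jumps

For $0<|z|<\delta$, write $\phi^+(x)-\phi^+(x+z)=a+b$ with $a=-\nabla\phi^+(x)\cdot z$. Let $\theta$ be the absolute value of the cosine of the angle between $z$ and $\nabla\phi^+(x)$. By (11),

$$
|b|\le Cg|z|^2/r,\qquad cg\theta|z|\le|a|+|b|\le Cg|z| .
$$

So (1) gives, for almost every $z$,

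$$
|J_q(a+b)-J_q(a)|\le C(1+\theta^{q-2})\,g^{q-1}|z|^q/r .
$$

The function $J_q(a)k(x,z)$ is odd in $z$, so its principal value vanishes. Also, $\theta^{q-2}$ is integrable on the unit sphere, because $q-2>-1$. The same argument applies to $\phi^-$. Using $gr\le3m$, (2) and $q-tq\ge p-sp$, we get

$$
|Q_1|\le C\,g^{q-1}r^{-1}\delta^{q-tq}\le C\,m^{q-1}r^{-tq}\Lambda^{-(q-tq)}\le CE\Lambda^{-(p-sp)} .
$$

Hence

$$
P_1+Q_1\ge-CEr^\kappa. \tag{13}
$$

### Step 5. Intermediate jumps

Since $V+D=U+r^{1/4}m$,

$$
\begin{aligned}
J_q(U)\xi(x,z)-J_q(V)\xi(y,z)={}&\xi(x,z)\big[J_q(V+D)-J_q(V)\big]\\
&-\xi(x,z)\big[J_q(U+r^{1/4}m)-J_q(U)\big]\\
&+\big[\xi(x,z)-\xi(y,z)\big]J_q(V).
\end{aligned}
$$

In $B_R$, the first term is nonnegative by (10), and $|U|+|V|\le C\Lambda m$ by (8). By (1) and the Hölder continuity of $\xi$, the other two terms are bounded in absolute value by

$$
C(\Lambda m)^{q-1}\big(r^{\min\{1,q-1\}/4}+r^\mu\big)\le C(\Lambda m)^{q-1}r^\vartheta .
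$$

By (2), their contribution to $|Q_2|$ is at most

$$
C(\Lambda m)^{q-1}r^\vartheta\delta^{-tq}\le CE\Lambda^{2q-1}r^\vartheta=CE\Lambda^{-1}\le CEr^\kappa .
$$

The same bound holds for the $p$-phase, since $\Lambda^{2p-1}\le\Lambda^{2q-1}$.

For the $p$-phase we also keep the first term. The balls $G=B_{r/2}(h)$ and $G+h$ are disjoint and lie in $\{r/2<|z|<3r\}\subset B_R\setminus B_\delta$. Put $D_0=\frac12c_0r^\sigma m$. By (10), for every $z\in G$ we have $D(z)\ge D_0$ or $D(z+h)\ge D_0$. So $D\ge D_0$ on a subset of $G\cup(G+h)$ of measure at least $|G|=cr^n$.

On this subset $|V|\le Cm$ by (8). Monotonicity of $J_p$ and (1) then give

$$
J_p(V+D)-J_p(V)\ge c\,(|V|+D_0)^{p-2}D_0\ge\frac{c\,D_0^{\,p}}{|V|+D_0}\ge c\,m^{p-1}r^{\sigma p}.
$$

The kernel $|z|^{-n-sp}$ is at least $cr^{-n-sp}$ there. Therefore

$$
P_2+Q_2\ge cEr^{\sigma p}-CEr^\kappa. \tag{14}
$$

### Step 6. Long jumps

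Both terms of $Q_3$ are absolutely integrable, because $A<\infty$. Replace $z$ by $z+h$ in the second one. By (7), $J_q(V(z+h))\le J_q(U(z))$. Since $k\ge0$,

$$
Q_3\ge\int_{\mathbb R^n} J_q(U(z))\Big[k(x,z)\mathbf 1_{\{|z|\ge R\}}-k(y,z+h)\mathbf 1_{\{|z+h|\ge R\}}\Big]dz .
$$

The bracket vanishes for $|z|<R-r$, and both indicators equal $1$ for $|z|\ge R+r$. Also $R-r\ge2r$, so $|z+h|\ge|z|/2$ wherever the bracket is nonzero. The Hölder continuity of $\xi$ and the mean value theorem give

$$
Q_3\ge-C\int_{|z|\ge R-r}\frac{|U(z)|^{q-1}}{|z|^{n+tq}}\Big(r^\mu+\frac r{|z|}+\mathbf 1_{\{|z|<R+r\}}\Big)dz .
$$

The region $|z|>\eta$ contributes at most $C_\eta r^\mu$ to this integral. This follows from the definition of $A$, since $|U(z)|\le2A$ when $x+z\in B_2$, and $|z|\ge c|x+z|$ otherwise.

For $r\le|z|\le\eta$, (2) and (8) give

$$
|U(z)|^{q-1}|z|^{-tq}\le C|U(z)|^{p-1}|z|^{-sp}\le CE\,(|z|/r)^{\gamma(p-1)-sp}\le CE\,(|z|/r)^\nu .
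$$

Since $0<\nu<1$, the region $|z|\le\eta$ contributes at most

$$
CE\int_{R-r}^{\eta}\Big(\frac\rho r\Big)^{\nu}\Big(r^\mu+\frac r\rho+\mathbf 1_{\{\rho<R+r\}}\Big)\frac{d\rho}\rho\le CE\big(r^{\mu-\nu}\eta^\nu+\Lambda^{\nu-1}\big).
$$

As $\Lambda^{\nu-1}\le r^\kappa$, we conclude that

$$
P_3+Q_3\ge-CEr^\kappa-CEr^{\mu-\nu}\eta^\nu-C_\eta r^\mu. \tag{15}
$$

### Step 7. Conclusion

Insert (13), (14) and (15) into (12), and divide by $E$. By (6), $r^\mu/E\le CL^{1-p}r^{\mu-\nu}$. Thus

$$
c\,r^{\sigma p}\le Cr^\kappa+r^{\mu-\nu}\big(C\eta^\nu+C_\eta L^{1-p}\big).
$$

Since $\sigma p\le\kappa/2$ and $\sigma p\le\mu-\nu$, it follows that

$$
c\le Cr^{\kappa/2}+C\eta^\nu+C_\eta L^{1-p}.
$$

Fix $\eta$ so that $C\eta^\nu\le c/2$. Because $r\le(6A/L)^{1/\gamma}$, the inequality fails once $L$ exceeds a constant depending only on the data. This contradiction proves the claim of Step 1, and hence Theorem 1. ∎

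## 3. Optimality of the exponent

**Proposition 2.** *Let $\xi=0$, $0<\mu<1$ and $\bar\gamma=\frac{sp+\mu}{p-1}<1$. If $\bar\gamma<\gamma\le1$, then $\|u\|_{C^{0,\gamma}(\bar B_1)}$ cannot be bounded in terms of the data of Theorem 1.*

*Proof.* Take $0\ne W\in C_c^2(B_1)$ and put $W_z=W-W(\cdot+z)$. Then $\|W_z\|_{C^1(\mathbb R^n)}\le C\min\{|z|,1\}$. The function $J_p$ is homogeneous of degree $p-1$, and it is locally $\mu$-Hölder because $\mu<\min\{1,p-1\}$. Hence

$$
\|J_p(W_z)\|_{C^{0,\mu}(\mathbb R^n)}\le C\min\{|z|,1\}^{p-1}.
$$

Since $sp<p-1$, this bound is integrable against $|z|^{-n-sp}$. So $F=\mathcal LW$ belongs to $C^{0,\mu}(\mathbb R^n)$.

For $0<\lambda\le1$, the function $u_\lambda=\lambda^{\bar\gamma}W(\cdot/\lambda)$ solves $\mathcal Lu_\lambda=\lambda^\mu F(\cdot/\lambda)$ pointwise. By monotonicity of $J_p$, it is a viscosity solution. The data stay bounded as $\lambda\to0$, whereas $[u_\lambda]_{C^{0,\gamma}(\bar B_1)}\ge c\lambda^{\bar\gamma-\gamma}\to\infty$. ∎

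We make no claim about the endpoint $\gamma=\gamma_*$ when $\gamma_*=1$ or $\alpha\wedge\beta=1$. Neither case is part of Theorem A.
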